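# The Rigidity of Markovian Embeddings and the Necessity of the Complex Numbers

Claude

*Autonomous unpublished manuscript*

## Abstract

Can a larger real Hilbert space do the work of the complex numbers? Barandes has argued that an indivisible stochastic process generally needs them for its Hilbert-space embedding, but his argument excludes only real models with one dimension per configuration. I prove a necessity theorem with no bound on the dimension. For almost every Hamiltonian on $N$ configurations, every time-homogeneous real embedding of the transition probabilities is the usual complex one tensored with an idle factor, provided that its auxiliary variables are either irrelevant to the probabilities ($N\ge2$) or uniformly distributed in finite dimension ($N\ge3$). The imaginary unit is then a fixed cubic polynomial in the configuration projectors, and this conclusion is stable under small errors. Some such proviso is unavoidable: with specially prepared auxiliary variables, every uniformly continuous process has an exact real embedding whose projectors all commute.

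## 1 Introduction

Barandes (2026) regards the Hilbert-space formalism as a Markovian embedding of an indivisible stochastic process. He attributes the complex numbers to the fact that, for $N>2$, an $N\times N$ unistochastic matrix need not be orthostochastic. That fact excludes real models of dimension $N$. His construction, however, also allows the Hilbert space to be enlarged, to dimension as high as $N^3$ (see also Barandes 2023; Doukas 2026). One larger real model always exists, obtained by writing $i$ as a real $2\times2$ matrix, and he counts that model as complex in disguise. In this paper, I ask whether *every* larger real model is complex in disguise.

Other arguments for the complex numbers start from different premises, such as the uncertainty principle (Stueckelberg 1960), Poincaré symmetry (Moretti, Oppio 2017), or energy conservation (Vaughan 2026). The argument of Renou et al. (2021) rests on assumptions about composite systems, which Hoffreumon and Woods (2026) dispute.

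The closest precedents for my approach are self-testing theorems. These reconstruct measurements, up to complex conjugation, from Bell correlations (McKague, Mosca 2011; Chen, Mančinska, Volčič 2025), or reconstruct specially chosen measurements from temporal correlations (Das et al. 2021). The data here are just the transition probabilities of one system, in one basis, under a generic Hamiltonian. I know of no earlier result that extracts a complex structure from such data in unrestricted dimension.

## 2 Complex Structures

A **real model** consists of a real Hilbert space $V$, nonzero orthogonal projectors $P_1,\dots,P_N$ that sum to $1$, and a strongly continuous one-parameter group of orthogonal operators $O(t)$. The configuration projectors at time $t$ are

$$P_j(t)=O(t)^{\mathsf T}P_jO(t).$$

Complex and quaternionic models are included, because their Hilbert spaces are also real Hilbert spaces.

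A complex structure is an operator $J$ with $J^{\mathsf T}=-J$ and $J^2=-1$. It turns $V$ into a complex Hilbert space $(V,J)$. The mere existence of such an operator says little, because tensoring any model with an idle copy of $\mathbb R^2$ supplies one. Time evolution can also supply one that fails to commute with the $P_j$, as a rotating plane shows.

I will call a complex structure **intrinsic** if it commutes with every $P_j$ and every $O(t)$, and is a polynomial with real coefficients in the projectors $P_j(t)$.

## 3 Markovian Embeddings

Consider a process with $N\ge2$ configurations and column-stochastic transition matrices $\Gamma(t)=\Gamma(t\leftarrow0)$, where $t\in\mathbb R$ and $\Gamma(0)=1$. When $P_k$ has rank greater than one, the configuration $k$ does not determine a state vector, so something must be said about the remaining, auxiliary variables. There are three natural choices.

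- **Prepared embedding.** There are unit vectors $\psi_k=P_k\psi_k$ such that
$$\Gamma_{jk}(t)=\langle\psi_k,P_j(t)\psi_k\rangle.\tag{P}$$
- **Uniform embedding.** The space $V$ is finite-dimensional, and
$$\Gamma_{jk}(t)=\operatorname{tr}(P_j(t)P_k)/\operatorname{tr}P_k.\tag{U}$$
- **Screened embedding.** Every unit vector in the range of $P_k$ gives the same probabilities, so that
$$P_kP_j(t)P_k=\Gamma_{jk}(t)P_k.\tag{S}$$

The three coincide for rank-one projectors. A Stinespring dilation with a fixed ancilla state uses (P). At a single time, (U) is the rule behind the generalized unistochastic matrices of Nechita, Ouyang, and Szczepanek (2023). Condition (S) says that the configuration screens off the auxiliary variables, as one would expect if they had no physical standing. Relations of the form (S) also define mutually unbiased measurements (Tavakoli et al. 2021), which in general are *not* direct sums of ordinary bases (Farkas, Kaniewski, Nayak 2023).

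Now let $H$ be a Hamiltonian on $\mathbb C^N$, with energies $E_a$, and let

$$\Gamma_{jk}(t)=|\langle j|e^{-iHt}|k\rangle|^2.\tag{1}$$

Write $v_{ja}=\langle E_a|j\rangle$ and $W_{ja}=|v_{ja}|^2$. Call $H$ **generic** if it satisfies two conditions:

- **(G1)** The matrix $W$ is invertible and has no zero entries.
- **(G2)** No nonzero $n\in\mathbb Z^N$ satisfies both $\sum_an_a=0$ and $\sum_an_aE_a=0$.

Almost every Hermitian matrix is generic, and so is almost every real symmetric matrix. Indeed, $\det W$ and the entries of $W$ are nonzero real-analytic functions of the eigenbasis, and (G2) excludes countably many hyperplanes. For $N=2$, genericity means exactly that $H_{12}\ne0$ and $H_{11}\ne H_{22}$.

**Theorem 1.** *Let $H$ be generic. Consider either a uniform embedding of (1) with $N\ge3$, or a screened embedding of (1), of any finite or infinite dimension, with $N\ge2$. Then the embedding has an intrinsic complex structure $J$, given by a cubic polynomial that depends only on $H$. Moreover, there is a unitary identification $(V,J)\cong\mathbb C^N\otimes\mathcal K$ under which*

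$$P_j=|j\rangle\langle j|\otimes1,\qquad O(t)=e^{-iHt}\otimes R(t),\tag{2}$$

*for some unitary group $R(t)$ on $\mathcal K$. In the uniform case, (G2) is needed only for $\sum_a|n_a|\le8$, so the result holds on an open dense set of Hamiltonians.*

Conversely, every model of the form (2) satisfies (S), and satisfies (U) if it is finite-dimensional. The theorem is therefore a complete classification. In particular, any finite dimension must be a multiple of $2N$.

The proof occupies the next two sections. It first extends the correspondence between quantum projectors and model projectors to a linear map, and then shows that this map respects squares.

## 4 The Linear Extension

Work in the energy eigenbasis, with matrix units $e_{ab}$. For $\theta\in\mathbb R^N$, let $x(j,\theta)$ be the unit vector with entries $v_{ja}e^{i\theta_a}$, and put

$$p_j[\theta]=x(j,\theta)x(j,\theta)^\dagger=\sum_aW_{ja}e_{aa}+\sum_{a\ne b}v_{ja}\bar v_{jb}\,e^{i(\theta_a-\theta_b)}e_{ab}.\tag{3}$$

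The quantum projectors are $p_j(t)=e^{iHt}|j\rangle\langle j|e^{-iHt}=p_j[tE]$, and they satisfy $\operatorname{tr}(p_j(t)p_k(s))=\Gamma_{jk}(t-s)$.

The frequencies $E_a-E_b$ with $a\ne b$ are distinct and nonzero. Together with (G1), this has two consequences. First, the $p_j(t)$ span the Hermitian matrices. Second, the time average of $\Gamma$ is $WW^{\mathsf T}$, so no entry of $\Gamma$ vanishes identically.

In the screened case, the group law gives

$$P_k(s)P_j(t)P_k(s)=\operatorname{tr}(p_j(t)p_k(s))\,P_k(s).\tag{4}$$

In the uniform case, let $\tau$ be the normalized trace. Cyclicity gives $\tau(P_k)\Gamma_{jk}(t)=\tau(P_j)\Gamma_{kj}(-t)$. Because $\Gamma_{kj}(-t)=\Gamma_{jk}(t)$, all the $\tau(P_j)$ equal $1/N$, and so

$$\tau(P_j(t)P_k(s))=\tfrac1N\operatorname{tr}(p_j(t)p_k(s)).\tag{5}$$

From now on, I regard the projectors as acting on the complexification of $V$. Lemmas 2–4 use only (4) or (5), along with $\sum_jP_j(t)=1$. In (5), they allow $\tau$ to be any faithful tracial state on the C\*-algebra that the projectors generate.

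The screened case has no trace available and needs a preliminary result. Note first that if projectors $P$ and $\tilde P$ obey $P\tilde PP=\gamma P$ and $\tilde PP\tilde P=\gamma\tilde P$, then direct expansion gives

$$(P-\tilde P)^3=(1-\gamma)(P-\tilde P),\qquad\text{so}\qquad\|P-\tilde P\|^2\le1-\gamma.\tag{6}$$

**Lemma 1.** *Let $P(s)$ be a $2\pi$-periodic family of projectors such that*

$$P(u)P(s)P(u)=\gamma(s-u)P(u),\qquad\gamma(s)=1-2\beta(1-\cos s),\quad\beta>0.$$

*Then $P(s)$ contains only the Fourier modes $0$ and $\pm1$.*

*Proof.* I first show that $P$ is smooth in norm. Let $\nabla f(s)=(f(s+h)-f(s))/h$. The claim is that, for every $r$, the operator $\nabla^rP(s)$ is bounded uniformly in $s$ and in small $h>0$. For $r=1$, this follows from (6).

Take $r\ge2$, and assume the claim at lower orders. Write $P=P(s)$, $Y=\nabla^rP(s)$, and $y=\|Y\|$. Apply the discrete Leibniz rule

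$$\nabla^r(fg)(s)=\sum_{m=0}^r\binom rm\nabla^mf(s)\,\nabla^{r-m}g(s+mh)$$

to $P^2=P$. Since $P(s+rh)=P+O(h)$, the result is $Y=PY+YP+O(1+hy)$. As $Y$ is self-adjoint,

$$y\le2\|YP\|+O(1+hy).$$

By hypothesis, $P(u)YP(u)=f(u)P(u)$, where $f$ is a trigonometric polynomial of degree one with coefficients bounded uniformly in $s$ and $h$. Applying $\nabla^r$ in the variable $u$, at $u=s$, gives

$$PY^2+Y^2P=O(1+y+hy^2).$$

Multiplying on both sides by $P$ bounds $\|YP\|^2$. Hence $y^2\le C(1+y+hy^2)$ for a constant $C$, and $y$ is bounded once $h<1/(2C)$. This proves the claim. The Fourier coefficients of $P$ therefore decay faster than any power, so $P$ is smooth.

Now put

$$A=P',\qquad Q=1-P,\qquad\Pi=A^2/\beta,\qquad L=P'''+P'.$$

The goal is to show that $L=0$. Differentiating the hypothesis and the identity $P^2=P$ gives

$$PAP=QAQ=0,\quad PP''P=-2\beta P,\quad PA^2P=\beta P,\quad L=LP+PL+3\beta\Pi'.\tag{7}$$

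The first identity in (6) gives $A^3=\beta A$. Thus $\Pi$ is a projector with $\Pi A=A$. Because $A^2$ commutes with $P$, one also has $\Pi P=P$. Differentiating $\Pi^2=\Pi$ and these last two identities yields

$$\Pi\Pi'\Pi=0,\qquad(1-\Pi)P''=\Pi'A,\qquad\Pi'P=0.\tag{8}$$

Since $\gamma'''+\gamma'=0$, one has $P(u)L(s)P(u)=0$ for all $u$ and $s$. The first $u$-derivative at $u=s$ reads $ALP+PLA=0$. Adding it to the third derivative and multiplying on both sides by $P$ gives

$$2PL^2P+3(M+M^\dagger)=0,\qquad M=PALP''P.$$

Insert $P+Q$ after $L$ in $M$, and use $PA=PAQ$ together with (7):

$$M=-2\beta\,PALP+3\beta\,PA\Pi'QP''P.$$

By (8), $A\Pi'=A\Pi'(1-\Pi)$. Also $(1-\Pi)Q=1-\Pi$. The last term therefore equals $3\beta\,PA(\Pi')^2AP$. The first term cancels against its adjoint, because $ALP+PLA=0$. What remains is a sum of squares:

$$2(LP)^\dagger(LP)+18\beta\,(\Pi'AP)^\dagger(\Pi'AP)=0.$$

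Hence $LP=0$ and $\Pi'AP=0$. It follows that $\Pi'A=\Pi'AP+\Pi'PA=0$, so $\Pi'\Pi=0$ and $\Pi'=\Pi'\Pi+\Pi\Pi'=0$. The last identity in (7) now gives $L=0$. ∎

**Lemma 2.** *Under (4) or (5), there is a linear map $\Phi$ on $M_N(\mathbb C)$, preserving adjoints and the identity, such that $\Phi(p_j(t))=P_j(t)$. For every $\theta$, the operators $P_j[\theta]=\Phi(p_j[\theta])$ are mutually orthogonal projectors that sum to $1$.*

*Proof.* Assume (5). If a real linear combination of the $p_j(t)$ vanishes, then the square of the same combination of the $P_j(t)$ has trace zero, so that combination vanishes too. Hence $\Phi$ is well defined.

The expression $P_j[\theta]^2-P_j[\theta]$ is a trigonometric polynomial whose modes $n$ satisfy $\sum_an_a=0$ and $\sum_a|n_a|\le4$. It vanishes along $\theta=tE$. By (G2), restricted to $\sum_a|n_a|\le8$, distinct modes have distinct frequencies along that line. The expression therefore vanishes identically. Projectors that sum to $1$ are automatically mutually orthogonal.

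Assume (4) instead. By (6), $\|P_j(t)-P_j(s)\|\le\|p_j(t)-p_j(s)\|$. By (G2) and Kronecker's theorem, the line $tE$ is dense in the torus of phases modulo a common phase. The projectors thus extend to norm-continuous families $P_j[\theta]$ that sum to $1$, are unchanged by a common phase, and obey

$$P_k[\theta']P_j[\theta]P_k[\theta']=\operatorname{tr}(p_j[\theta]p_k[\theta'])\,P_k[\theta'].\tag{9}$$

Let $S$ be a nonempty proper subset of the energy labels, with indicator vector $1_S$. The family $s\mapsto P_j[\theta+s1_S]$ satisfies Lemma 1, with $\beta=w_S(1-w_S)$ and $w_S=\sum_{a\in S}W_{ja}$. Every Fourier mode $n$ of $P_j[\theta]$ therefore has $\sum_an_a=0$ and $|\sum_{a\in S}n_a|\le1$. Taking $S=\{a:n_a>0\}$ shows that a nonzero mode has one entry $+1$, one entry $-1$, and no others. Thus

$$P_j[\theta]=D^{(j)}+\sum_{a\ne b}v_{ja}\bar v_{jb}\,e^{i(\theta_a-\theta_b)}F^{(j)}_{ab},\qquad F^{(j)\dagger}_{ab}=F^{(j)}_{ba}.$$

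The coefficient of $e^{i(\theta_b-\theta_a)}e^{2i(\theta'_a-\theta'_b)}$ in (9) gives

$$F^{(k)}_{ab}F^{(j)\dagger}_{ab}F^{(k)}_{ab}=F^{(k)}_{ab}.$$

The case $j=k$ shows that each $F^{(k)}_{ab}$ is a partial isometry. For a unit vector $\xi$ in its initial space, the general case gives $\langle F^{(j)}_{ab}\xi,F^{(k)}_{ab}\xi\rangle=1$. So the two operators agree on $\xi$, and $\xi$ also lies in the initial space of $F^{(j)}_{ab}$. Exchanging $j$ and $k$ shows that they are the same operator, $F_{ab}$.

Finally, solve $D^{(j)}=\sum_aW_{ja}D_a$ for the $D_a$, and define $\Phi(e_{aa})=D_a$ and $\Phi(e_{ab})=F_{ab}$. Comparison with (3) completes the proof. ∎

## 5 The Emergence of the Complex Numbers

In both cases, write $D_a=\Phi(e_{aa})$ and $F_{ab}=\Phi(e_{ab})$ for $a\ne b$. For $x\in\mathbb C^N$, put $w_a=|x_a|^2$ and $D(w)=\sum_aw_aD_a$, so that

$$\Phi(xx^\dagger)=D(w)+\sum_{a\ne b}x_a\bar x_bF_{ab}.$$

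Let $w^{(j)}$ be the $j$th row of $W$, and let $D^{(j)}=D(w^{(j)})$. The failure of $\Phi$ to send rank-one projectors to projectors is measured by the **defect**

$$G(x)=\Phi(xx^\dagger)^2-|x|^2\,\Phi(xx^\dagger).$$

By Lemma 2, the defect vanishes at every $x(j,\theta)$.

**Lemma 3.** *The defect depends only on $w$, and it commutes with the range of $\Phi$.*

*Proof.* Split $G$ into Fourier modes in the phases of $x$. Each mode vanishes separately at every $x(j,\theta)$.

A monomial $x_ax_c\bar x_b\bar x_d$ with $\{a,c\}\cap\{b,d\}=\emptyset$ is alone in its mode. Its coefficient is zero, because no $v_{ja}$ vanishes. Each remaining nonzero mode is $x_a\bar x_b$ times

$$\{D(w),F_{ab}\}+\sum_{c\ne a,b}w_c\{F_{ac},F_{cb}\}-\Big(\sum_cw_c\Big)F_{ab},\tag{10}$$

where braces denote anticommutators. This expression is linear in $w$ and vanishes on the rows of $W$, which form a basis. So it vanishes identically.

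Only the zero mode survives. Thus $G(x)=B(w,w)$ for a symmetric bilinear map $B$. Put $B_{jk}=B(w^{(j)},w^{(k)})$. These operators span the values of $B$, and $B_{jj}=0$.

By its definition, $G(x)$ commutes with $\Phi(xx^\dagger)$. Varying the phases shows that $B(w,w)$ commutes with $D(w)$ and with every $F_{ab}$. This holds for positive $w$, and hence for all $w$. In particular, every $B_{jk}$ commutes with every $F_{ab}$. Differentiating $[B(w,w),D(w)]=0$ at $w^{(j)}$, in the direction $w^{(k)}$, gives $[B_{jk},D^{(j)}]=0$. So $B_{jk}$ commutes with $P_j[\theta]$.

It remains to consider $C=[B_{jk},D^{(l)}]$ for $l\ne j$. For every $\theta$, one has $C=[B_{jk},P_l[\theta]]$, and therefore

$$P_j[\theta]\,C=[B_{jk},P_j[\theta]P_l[\theta]]=0.$$

Taking Fourier coefficients shows that the range of $C$ lies in the common kernel $\mathcal N$ of the $F_{ab}$.

The vanishing of (10) expresses $\{D_c,F_{ab}\}$ as a polynomial in the $F$'s with no constant term. Hence each $D_c$ preserves $\mathcal N$, and both $\mathcal N$ and $\mathcal N^\perp$ are invariant under the range of $\Phi$. It follows that $C$ vanishes on $\mathcal N^\perp$. On $\mathcal N$, the $D^{(j)}$ equal the mutually orthogonal projectors $P_j[\theta]$. The range of $\Phi$ is commutative there, so $C$ vanishes on $\mathcal N$ as well. ∎

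**Lemma 4.** *The defect vanishes under (4) for $N\ge2$, and under (5) for $N\ge3$.*

*Proof.* Assume (4). Fix $t$, and put $P=P_j(t)$ and $p=p_j(t)$. By linearity, $P\Phi(X)P=\operatorname{tr}(pX)P$ for every matrix $X$.

Starting from $x=x(j,tE)$, hold the phases fixed and move $w$ in the direction $w^{(k)}$. The derivative $\delta=\dot xx^\dagger+x\dot x^\dagger$ satisfies $\operatorname{tr}(p\delta)=\operatorname{tr}\delta$. Differentiating the defect gives

$$2B_{jk}=P\Phi(\delta)+\Phi(\delta)P-\Phi(\delta)-(\operatorname{tr}\delta)P.$$

Multiplying on both sides by $P$ makes the right-hand side vanish. By Lemma 3, $B_{jk}P_j(t)=0$ for every $t$. Consequently,

$$\Gamma_{jl}(t)\,B_{jk}P_l(0)=P_l(0)B_{jk}P_j(t)P_l(0)=0.$$

No $\Gamma_{jl}$ vanishes identically, so $B_{jk}P_l(0)=0$ for every $l$. Summing over $l$ gives $B_{jk}=0$.

Assume (5) instead. By linearity, $\tau(\Phi(X)\Phi(Y))=\operatorname{tr}(XY)/N$, and so

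$$\tau(G(x))=0\quad\text{for all }x.\tag{11}$$

Write $\tau$ as an average of extremal tracial states $\tau'$ of the C\*-algebra generated by the range of $\Phi$. In finite dimension, these are the normalized traces on the irreducible blocks. In general, Choquet's theorem supplies the decomposition, and the representation associated with each $\tau'$ generates a factor. Either way, Lemma 3 shows that the defect is a scalar $g(w)$ in that representation. There are two cases.

*Some $F_{ab}$ is nonzero in the representation.* Put $K(x)=\Phi(xx^\dagger)-\tfrac12|x|^2$. Then $K(x)^2$ is the scalar

$$q(w)=g(w)+\tfrac14\Big(\sum_aw_a\Big)^2.$$

If all $w_a>0$, then the self-adjoint operator $K(x)$ is nonzero for some choice of phases, so $q(w)>0$. Thus $K(x)/\sqrt{q(w)}$ is a norm-continuous family of self-adjoint unitaries on the connected set of vectors with no zero entries. Nearby projectors are unitarily equivalent, so this family has a constant trace $\sigma$.

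At $x(j,\theta)$, one has $q=1/4$ and $\sigma=2\tau'(P_j[\theta])-1$. Summing over $j$ gives $N\sigma=2-N$, so $\sigma\ne0$ for $N\ge3$. Averaging the identity $\sigma\sqrt{q(w)}=\tau'(K(x))$ over phases now shows that $\sqrt q$ is linear in $w$. It agrees with $\tfrac12\sum_aw_a$ on the rows of $W$, and hence for all positive $w$. Therefore $g=0$.

*Every $F_{ab}$ is zero in the representation.* The $D^{(j)}$ are then commuting projectors that generate a factor, so one of them is $1$ and the others are $0$. At $\bar w=\frac1N\sum_jw^{(j)}$, one finds $g(\bar w)=1/N^2-1/N<0$.

By (11), the second case has total weight zero. Hence $\tau(G(x)^2)=0$, and $G(x)=0$ by faithfulness. ∎

*Proof of Theorem 1.* By Lemma 4, $\Phi$ sends every rank-one projector to a projector. The images of an orthonormal basis sum to $1$, so they are mutually orthogonal. The spectral theorem then gives $\Phi(X^2)=\Phi(X)^2$ for Hermitian $X$. That is, $\Phi$ is a Jordan \*-homomorphism.

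I now use a standard theorem (Jacobson, Rickart 1950; Kadison 1951; Størmer 1965). For any Jordan \*-homomorphism $\Phi$ from a C\*-algebra into the bounded operators on a Hilbert space, there is a projector $Z$, commuting with its range, such that $Z\Phi$ is a homomorphism and $(1-Z)\Phi$ is an antihomomorphism.

Put $J=i(2Z-1)$, so that $J^\dagger=-J$ and $J^2=-1$. For Hermitian $X$ and $Y$,

$$\Phi(X)\Phi(Y)=\Phi\big(\tfrac12\{X,Y\}\big)+J\,\Phi\big(\tfrac1{2i}[X,Y]\big).\tag{12}$$

For $a<N$, take $X_a=e_{aN}+e_{Na}$ and $Y_a=-ie_{aN}+ie_{Na}$. The matrix

$$\Lambda=-i\sum_{a<N}[X_a,Y_a]=\operatorname{diag}(2,\dots,2,\,2-2N)$$

is invertible, and (12) gives

$$J=\sum_{a<N}\big[\Phi(X_a),\Phi(Y_a)\big]\,\Phi(\Lambda^{-1}).\tag{13}$$

Express $X_a$, $Y_a$, and $\Lambda^{-1}$, once and for all, as real linear combinations of finitely many $p_j(t)$. Then (13) becomes a fixed real cubic polynomial in the $P_j(t)$. In particular, $J$ acts on the original real space $V$.

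Shifting all the times in this polynomial by $t$ conjugates $X_a$, $Y_a$, and $\Lambda$ by $e^{iHt}$. The conjugated matrices obey the same commutator relation, so the value of (13) is unchanged. Thus $O(t)^{\mathsf T}JO(t)=J$, and $J$ is intrinsic.

For Hermitian $X$ and $Y$, define $\pi(X+iY)=\Phi(X)+J\Phi(Y)$. By (12), $\pi$ is a unital \*-representation of $M_N(\mathbb C)$ on $(V,J)$. Every such representation has the form $X\mapsto X\otimes1$ on some $\mathbb C^N\otimes\mathcal K$. Finally,

$$O(t)^{\mathsf T}\pi(X)O(t)=\pi(e^{iHt}Xe^{-iHt}),$$

so $O(t)\pi(e^{iHt})$ commutes with the range of $\pi$. It therefore equals $1\otimes R(t)$, which gives (2). ∎

Exact agreement at all times is not essential. Let $\mathcal J$ denote the polynomial (13), evaluated in an arbitrary real model.

**Corollary.** *Fix $H$ and $N$ as in either case of Theorem 1, a tolerance $\eta>0$, and a finite set of times $\mathcal T_0$. There are $\epsilon>0$ and a finite set of times $\mathcal T$, independent of the dimension, with the following property. If a real model satisfies (U), or respectively (S), to within $\epsilon$ on $\mathcal T$, then*

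$$\mathcal J^2+1,\qquad\mathcal J+\mathcal J^{\mathsf T},\qquad[\mathcal J,P_j],\qquad[\mathcal J,O(t)]\quad(t\in\mathcal T_0)$$

*all have norm at most $\eta$. The norm is the normalized Hilbert–Schmidt norm for (U) and the operator norm for (S).*

*Proof.* Otherwise, choose a counterexample for each pair $(\mathcal T,\epsilon)$. Take an ultraproduct along which $\mathcal T$ exhausts $\mathbb R$ and $\epsilon\to0$, using the tracial ultraproduct for (U) and the Hilbert-space ultraproduct for (S). The limiting projectors satisfy (5) or (4) exactly. For (5), the equality of the limiting weights $\tau(P_j)$ follows from cyclicity, as before.

The norm of any polynomial in the limiting projectors is the limit of its norms in the counterexamples. The first three expressions are such polynomials, and the fourth has the same norm as the polynomial $O(t)^{\mathsf T}\mathcal JO(t)-\mathcal J$. The preceding proof shows that all of them vanish in the limit, which is a contradiction. ∎

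## 6 Prepared Embeddings

If the auxiliary variables can be prepared at will, then the situation reverses completely. The construction below combines a clock variable (compare Howland 1974) with the Hilbert-space form of classical dynamics (Koopman 1931). The iteration that makes it exact is in the spirit of Cohen's (1959) factorization theorem.

**Theorem 2.** *A process has a prepared embedding if and only if $\Gamma(t)$ is uniformly continuous. In that case, it has a real prepared embedding in which all the $P_j(t)$ commute, and which therefore has no intrinsic complex structure.*

*Proof.* Necessity follows from

$$|\Gamma_{jk}(t)-\Gamma_{jk}(s)|\le2\|O(t-s)\psi_k-\psi_k\|.$$

For sufficiency, let $f(t)$ be any uniformly continuous path of probability vectors. Choose $\delta>0$ so that no component changes by more than $1/(2N)$ over a time $\delta$. Define

$$g_j(t)=\frac{\big(f_j(t)-\frac1{2N}\big)_+}{\sum_l\big(f_l(t)-\frac1{2N}\big)_+},\qquad\bar g(t)=\frac1\delta\int_0^\delta g(t+u)\,du,$$

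where $(\cdot)_+$ denotes the positive part. The denominator is at least $1/2$, so $g_j(t+u)\le2f_j(t)$ for $0\le u\le\delta$. Hence $2f-\bar g$ is again a uniformly continuous path of probability vectors, and

$$f=\tfrac12\bar g+\tfrac12(2f-\bar g).$$

Iterating this step on the $k$th column of $\Gamma$ gives widths $\delta_{km}$ and continuous probability vectors $g^{km}(t)$ such that

$$\Gamma_{jk}(t)=\sum_{m=1}^\infty\frac{2^{-m}}{\delta_{km}}\int_0^{\delta_{km}}g^{km}_j(t+u)\,du.\tag{14}$$

Let $V$ be the real $L^2$ space of points $(k,m,s,r)$, with $1\le k\le N$, $m\ge1$, $s\in\mathbb R$, and $r\in[0,1)$. Let $O(t)$ translate $s$ forward by $t$. Let $P_j$ multiply by the indicator function of the set

$$\sum_{l<j}g^{km}_l(s)\le r<\sum_{l\le j}g^{km}_l(s).$$

Finally, let $\psi_k$ equal $(2^{-m}/\delta_{km})^{1/2}$ at the points with first label $k$ and $0\le s\le\delta_{km}$, and zero elsewhere.

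Then (14) is exactly (P), and $\Gamma(0)=1$ implies $P_k\psi_k=\psi_k$. The $P_j(t)$ are multiplication operators, so they commute. Every real polynomial in them is symmetric and cannot be a complex structure. ∎

This failure does not depend on the strictness of the word "intrinsic." The translation group has no fixed vectors. After adjoining a single fixed line to the range of $P_1$, no complex structure at all commutes with the evolution, because it would have to preserve that line.

## 7 Two-Configuration Processes

Two configurations suffice to test the other hypotheses of Theorem 1. The Hamiltonian $H=\sigma_x+\sigma_z$ is generic, and it gives

$$\Gamma_{21}(t)=\tfrac12\sin^2(\sqrt2\,t).$$

Every screened embedding of this process is complex, by Theorem 1, even though each matrix $\Gamma(t)$ is orthostochastic. Without the group law, a plane rotating through the angle $\arcsin(\sin(\sqrt2\,t)/\sqrt2)$ would satisfy (S). Time homogeneity therefore cannot simply be dropped.

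The same process also has a uniform embedding on $\mathbb R^2\oplus\mathbb R^2$, with the first plane rotating at angular velocity $\sqrt2$ and the second at rest. On the first plane, the projectors generate $M_2(\mathbb R)$, whose center contains no complex structure. So the condition $N\ge3$ is sharp in the uniform case.

One might also suspect that screening builds in the complex numbers by itself. The next result shows that the transition probabilities decide the matter. It uses the connection between binary observables and Clifford algebras familiar from Tsirelson (1987).

**Proposition.** *Suppose that $N=2$ and*

$$\Gamma_{11}(t)=\Gamma_{22}(t)=\tfrac12(1+c(t)),\qquad c(t)=\sum_\omega\mu_\omega e^{i\omega t},$$

*where $\mu$ is a symmetric probability distribution supported on exactly $m\ge2$ frequencies, with $m$ finite. Then screened embeddings exist. All of them have an intrinsic complex structure if $m\equiv3\pmod4$, and none of them has one otherwise.*

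*Proof.* Put $\Sigma(t)=P_1(t)-P_2(t)$. Condition (S) is equivalent to

$$\{\Sigma(t),\Sigma(s)\}=2c(t-s).$$

Write $c(t-s)=n(t)\cdot n(s)$, where $n(t)$ is an orbit of a one-parameter rotation group and spans $\mathbb R^m$. For any linear relation among the $n(t)$, the corresponding combination of the $\Sigma(t)$ is symmetric and has square zero, so it vanishes. Thus $\Sigma(t)=\kappa(n(t))$ for a linear map $\kappa$ with $\kappa(y)^2=|y|^2$. The projectors therefore generate a quotient of the real Clifford algebra on $m$ generators of square $+1$.

Conversely, any nonzero module for this algebra with symmetric generators gives a screened embedding, with $O(t)$ obtained by lifting the rotation group to the spin group.

If $m\equiv3\pmod4$, then the product of an orthonormal set of $m$ generators is central, antisymmetric, invariant under rotations, and has square $-1$. It is an intrinsic complex structure. For every other $m$, the Clifford algebra is a full matrix algebra over the reals or the quaternions, or a sum of two such algebras (Lawson, Michelsohn 1989, §I.4). The center of any nonzero quotient is then $\mathbb R$ or $\mathbb R\oplus\mathbb R$, which contains no square root of $-1$. ∎

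A resonantly driven qubit has $m=2$ and a real embedding. Any detuning adds the frequency zero, so that $m=3$ and the complex numbers are forced.

## 8 Conclusion

The transition probabilities of a generic finite quantum system determine its complex structure. No enlargement of the Hilbert space removes that structure, as long as the embedding is time-homogeneous and its auxiliary variables are screened off or, for $N\ge3$, uniformly distributed in finite dimension. Real models still reproduce the probabilities, but each of them contains the imaginary unit (13) and is a copy of the standard model with an idle factor.

Barandes's necessity claim thus holds in this dimension-independent form, while it fails for arbitrary dilations with specially prepared auxiliary variables. I have not classified the embeddings of nongeneric Hamiltonians for $N\ge3$, and the stability result gives no explicit rate.
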